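\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\es}[2]{[#1{\leftarrow}#2]}
\newcommand{\is}[2]{\{#1{\leftarrow}#2\}}
\newcommand{\plug}[1]{\langle #1\rangle}
\newcommand{\too}{\to_{\mathsf o}}
\newcommand{\tos}{\to_{\mathsf s}}
\newcommand{\msize}[1]{|#1|_{\mathsf m}}
\newcommand{\X}{\mathsf X}
\newcommand{\flt}{\mathsf{flat}}
\newcommand{\T}{\mathsf T}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\ty}{\mathsf{ty}}
\newcommand{\J}{\mathsf J}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\tok}{\mathsf{tok}}
\newcommand{\lf}{\mathsf l}
\newcommand{\rt}{\mathsf r}
\newcommand{\Hd}{\mathsf H}
\newcommand{\kA}{\mathsf A}
\newcommand{\kB}{\mathsf B}
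\newcommand{\kZ}{\mathsf Z}
\newcommand{\para}[1]{\smallskip\noindent\emph{#1.}\ }

\begin{document}
\title{Call-by-Value Normal Forms and Multi Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Accattoli and Guerrieri proved that call-by-value multi types detect whether a term has a solving normal form, and measure its size and the cost of reaching it. We show that the types also \emph{determine} that normal form, up to the placement of explicit substitutions and the abstractions that the strategy does not enter. We prove termination, exact bounds and determination for a whole family of strategies, one for each set of positions in types, which includes open, solving and strong evaluation. It is then natural to expect that two terms have the same types exactly when they have the same call-by-value B\"ohm tree. We disprove this, both for infinite trees without divergent subterms and for finite trees. On finite trees, type equivalence is in fact $\Pi^0_1$-complete, so it has no effective axiomatization.
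\end{abstract}

\section{Introduction}

In Plotkin's call-by-value (CbV) $\lambda$-calculus \cite{Plotkin}, a function can copy or discard its argument only once that argument is a value. Functional languages apply this discipline to closed programs, and stop at abstractions. Semantic questions involve open terms and evaluation under abstractions, and there Plotkin's rule gets stuck too early. The \emph{value substitution calculus} (VSC) of Accattoli and Paolini \cite{AP} removes these premature normal forms, and we use it throughout.

\para{Call-by-Value Solvability} A term is \emph{solvable} if, once some of its variables are abstracted and suitable arguments are supplied, it reduces to the identity. The CbV notion was studied by Paolini and Ronchi Della Rocca \cite{PR}. In the VSC it amounts to termination of the \emph{solving strategy}, which evaluates outside abstractions and under head abstractions \cite{AP}. Our starting point is the main theorem of Accattoli and Guerrieri \cite{AG,AGicfp}: a term is solvable if and only if it has a \emph{solvable} multi type, and every derivation $\Phi$ with an inert context and a \emph{precisely solvable} type satisfies
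\[ \msize{\Phi}=2m+|u|_{\mathsf s}, \]
where $m$ counts the multiplicative steps to the solving normal form $u$ and $|u|_{\mathsf s}$ is its size.

\para{Multi Types} Multi types are non-idempotent intersection types, introduced by Gardner \cite{Gardner} and turned into a tool for exact bounds by de Carvalho \cite{dCtime}. Their CbV version presents Ehrhard's relational model \cite{Ehrhard}. Theorems like the one above are also known for open evaluation \cite{AGfire} and for strong evaluation \cite{AGL,AGLictac}. They tell whether a normal form exists and how large it is. They do not tell \emph{which} normal form it is.

\para{Type Equivalence} Two terms are \emph{type equivalent} if they have the same judgments. In call-by-name, such equivalences are characterized by B\"ohm-like trees or normal form bisimulations \cite{BMR,Lancelot}. For CbV, Kerinec, Manzonetto and Pagani introduced B\"ohm trees and conjectured a similar characterization \cite{KMP}. Accattoli, Lancelot and Faggian \cite{ALF} refuted the conjecture as stated, because those trees validate neither the commutation of lets nor Moggi's identity law. They observed that no characterization of type equivalence was known, and left open the design of a normal form bisimilarity that joins theirs with Lassen's \cite{Lassen}. The trees used in this paper validate both laws.

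\para{Contribution 1: Every Set of Addresses} Each abstraction in a normal form has an \emph{address}, the position where its type appears in a judgment. Any set $P$ of addresses gives a strategy, which enters exactly the abstractions whose address is in $P$. We characterize its termination by types, with exact bounds (Theorems~\ref{thm:correct} and~\ref{thm:complete}). Open, solving and strong evaluation are three choices of $P$. For a different parametrization, by depth, see Arrial, Guerrieri and Kesner \cite{AGK}.

\para{Contribution 2: From Size to Shape} The \emph{skeleton} of a normal form is the part of it visited by the strategy. For every $P$, a class of judgments determines the skeleton and is determined by it (Theorem~\ref{thm:skeleton}). In particular, \emph{two solvable terms have the same inertly solvable judgments if and only if their solving normal forms have the same skeleton}. The type system is that of \cite{AG}, with its single ground type, and the terms need not have a full normal form.

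\para{Contribution 3: The Limit} The statement one would like next drops the termination hypothesis: type equivalence is equality of trees. Contribution 2 proves it for finite trees without divergent subterms. We show that it fails if either condition is removed, and that no effective repair exists: \emph{type equivalence of finite trees is $\Pi^0_1$-complete} (Theorem~\ref{thm:undec}). So it cannot coincide with any normal form bisimilarity that is decidable on finite trees.

\para{Injectivity in Linear Logic and Games} The work closest to Contribution 2 is de Carvalho's injectivity theorem for the relational semantics of normalizable MELL proof-nets \cite{dCinj}, which uses an unbounded supply of atoms. The case of strong evaluation is a CbV counterpart of his theorem, and we borrow his idea of copying boxes according to distinct powers of a large number. Our expansions are a form of Taylor expansion \cite{ER,Ehrhard}; see \cite{CCK} for trees and Taylor expansion with explicit substitutions.

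Blondeau-Patissier and Clairambault \cite{BC} prove that total finite innocent strategies are determined by their positions. They give an infinite partial counterexample, which inspired Proposition~\ref{prop:infinite}, and leave the finite partial case open. Our finite counterexample relies on CbV sharing, so it does not settle their question.

\para{Proofs} All proofs are given in the appendices. Besides the undecidability of Hilbert's tenth problem, they rely only on the facts quoted in Proposition~\ref{prop:known}.

\section{Value Substitution Calculus and Multi Types}\label{sec:vsc}

\para{The Calculus} Values, terms and substitution contexts are given by
\[ v::=x\mid\lambda x.t\qquad t,u::=v\mid tu\mid t\es xu\qquad L::=\plug\cdot\mid L\es xt , \]
where the explicit substitution $t\es xu$ binds $x$ in $t$. The multiplicative and exponential rules are
\[ L\plug{\lambda x.t}\,u\mapsto_{\mathsf m}L\plug{t\es xu}\qquad\qquad t\es x{L\plug v}\mapsto_{\mathsf e}L\plug{t\is xv}. \]
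\emph{Open reduction} $\too$ and \emph{solving reduction} $\tos$ are their closures under the contexts $O$ and $S$ respectively:
\[ O::=\plug\cdot\mid Ot\mid tO\mid O\es xt\mid t\es xO\qquad S::=O\mid\lambda x.S\mid St\mid S\es xt . \]
The size $|u|_{\mathsf s}$ of a $\tos$-normal term counts its head abstractions, and its applications that lie under no other kind of abstraction. We set $\Omega=(\lambda x.xx)(\lambda x.xx)$.

\para{The Type System} Linear types are $A::=\X\mid M\multimap N$, and multi types $M,N$ are finite multisets of linear types. A multi type is \emph{ground} if it is $n[\X]$ for some $n\ge0$. A context $\Gamma$ maps variables to multi types, almost all empty. The rules are:
\begin{gather*}
\frac{}{x:[A]\vdash x:A}\,\mathsf{ax}\qquad
\frac{\Gamma,x:M\vdash t:N}{\Gamma\vdash\lambda x.t:M\multimap N}\,\lambda\qquad
\frac{(\Gamma_i\vdash v:A_i)_{i\in I}}{\biguplus_i\Gamma_i\vdash v:[A_i]_{i\in I}}\,\mathsf{many}\\[4pt]
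\frac{\Gamma\vdash t:[M\multimap N]\quad\Delta\vdash u:M}{\Gamma\uplus\Delta\vdash tu:N}\,@\qquad
\frac{\Gamma,x:M\vdash t:N\quad\Delta\vdash u:M}{\Gamma\uplus\Delta\vdash t\es xu:N}\,\mathsf{es}
\end{gather*}
The \emph{multiplicative size} $\msize\Phi$ of a derivation counts its rules $\lambda$ and $@$. A \emph{judgment of $t$} is a pair $(\Gamma,M)$ such that $\Gamma\vdash t:M$ is derivable. We write $t\simeq u$ if $t$ and $u$ have the same judgments.

\begin{proposition}[Known facts \cite{AP,AG}]\label{prop:known}\hfill
\begin{enumerate}
\item Let $\to$ be $\too$ or $\tos$. If $t$ has a $\to$-normal form, then every maximal $\to$-evaluation of $t$ ends in it, and all of them have the same number of multiplicative steps.
\item A term is solvable if and only if it has a $\tos$-normal form.
\item A typable term has a $\too$-normal form.
\item Let $t\too t'$. From a derivation $\Phi$ for $t$ one obtains a derivation $\Phi'$ for $t'$ with the same judgment, and conversely. In both directions, $\msize\Phi=\msize{\Phi'}+2$ if the step is multiplicative, and $\msize\Phi=\msize{\Phi'}$ if it is exponential.
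\end{enumerate}
\end{proposition}

\section{Trees, Addresses, and $P$-Evaluation}\label{sec:trees}

\para{Trees} We present normal forms by naming every application, as in A-normal forms \cite{FSDF}. The following grammar is read coinductively:
\[ \textsc{Values}\ \ v::=x\mid\bot\mid\lambda x.b\qquad\textsc{Calls}\ \ z=x\,v\qquad\textsc{Bodies}\ \ b::=(C;v). \]
Here $C$ is a finite \emph{set} of calls and $v$ is the \emph{returned value}. Each call $z=x\,v$ binds its own variable $z$ in the body. It must be possible to order the calls so that each $z$ occurs only in later calls and in the returned value. We write $\_$ for an unused bound variable.

The \emph{values of a body} are its returned value and the arguments of its calls. The head $x$ of a call does not count as a value. A value $\lambda x.b$ is a \emph{box}. A \emph{tree} is a body, up to renaming of bound variables. We read a finite tree as a term by writing its calls as explicit substitutions and $\bot$ as $\lambda x.\Omega$.

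A $\too$-normal term is flattened as follows, where $\flt(n)=(C;v)$, $\flt(n')=(C';v')$, and bound variables are fresh:
\[ \flt(v)=(\emptyset;v)\qquad\flt(nn')=(C\cup C'\cup\{z=v\,v'\};z)\qquad\flt(n\es x{n'})=(C\is x{v'}\cup C';\,v\is x{v'}). \]

\begin{lemma}[Flattening]\label{l:flat}
In the second clause $v$ is a variable. In the third, $v'$ is a variable bound by a call of $C'$.
\end{lemma}

So flattening only renames variables. The abstractions among the values of $\flt(n)$ are the outermost abstractions of $n$.

\begin{definition}[Tree of a term]
Let $t$ have the $\too$-normal form $n$. The tree $\T(t)$ is obtained from $\flt(n)$ by replacing each value $\lambda x.s$ with $\lambda x.\T(s)$ if $s$ has a $\too$-normal form, and with $\bot$ otherwise. The \emph{cost} of a body of $\T(t)$ is the number of multiplicative steps in the open evaluation that produced it.
\end{definition}

Costs play no role in the equality of trees. A finite tree, read as a term, is its own tree.

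\para{Addresses} An \emph{address} is a root, either $\star$ or a variable, followed by a word over $\{\lf,\rt\}$. It is \emph{positive} if its root is $\star$ and it has an even number of $\lf$'s, or if its root is a variable and it has an odd number of $\lf$'s. Addresses are assigned in a tree as follows.
\begin{itemize}
\item The value returned at the top has address $\star$, and a free variable $x$ has address $x$.
\item If a box $\lambda y.b$ has address $\alpha$, then $y$ has address $\alpha\lf$ and the value returned by $b$ has address $\alpha\rt$.
\item If the head of a call $z=x\,v$ has address $\gamma$, then $v$ has address $\gamma\lf$ and $z$ has address $\gamma\rt$.
\end{itemize}
Values get positive addresses and variables get non-positive ones. An occurrence of a variable \emph{as a value} has the address of its position.

\para{$P$-Evaluation} Let $P$ be any set of positive addresses. The \emph{$P$-evaluation} of $t$ runs open reduction to normal form, and then continues in the same way in the body of each abstraction whose address is in $P$. The \emph{pruning} of $\T(t)$ replaces by $\bot$ every box whose address is outside $P$.

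Thus $P$-evaluation terminates exactly when $\T(t)$ is defined and its pruning is finite and has no $\bot$ at an address in $P$. In that case $t$ is \emph{$P$-normalizing}, and the pruning is its \emph{skeleton} $\sk_P(t)$. The number $m_P(t)$ of multiplicative steps is the sum of the costs of the bodies of the skeleton. The size $|\sk_P(t)|$ is its number of calls and boxes.

For $P=\emptyset$ we get open evaluation. If $P$ contains all positive addresses, $P$-evaluation computes a full normal form. Solvability corresponds to the \emph{head addresses} $\Hd=\{\star\rt^n\mid n\ge0\}$.

\begin{proposition}[Solving evaluation]\label{prop:head}
A term $t$ is solvable if and only if it is $\Hd$-normalizing. If $t\tos^*u$ with $u$ normal, then this evaluation has $m_\Hd(t)$ multiplicative steps, and $|u|_{\mathsf s}=|\sk_\Hd(t)|$.
\end{proposition}

\section{Multi Types and Expansions}\label{sec:exp}

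A derivation types each abstraction some number of times. Expansions record what remains visible of these choices in the final judgment.

\para{Nets} A \emph{net} is like a body, except that a value may also be a \emph{bag} $\langle\lambda y_1.w_1,\dots,\lambda y_k.w_k\rangle$. This is a multiset of $k\ge0$ \emph{copies}, in which the $w_i$ are again values of the net. We identify $\bot$ with the empty bag. The variables $y_i$ are bound in the whole net, and nets are taken up to renaming of bound variables.

To \emph{open} a box $\lambda y.(C;v)$ of a net with $k$ copies, take $k$ disjointly renamed versions $\lambda y_i.(C_i;v_i)$. Replace the box by $\langle\lambda y_i.v_i\rangle_{i\le k}$, and add all the $C_i$ to the calls of the net. Boxes inside other boxes cannot be opened. The essential point is that \emph{the net forgets which copy a call came from}.

An \emph{expansion} of a tree $b$ is a net without boxes obtained from $b$ by finitely many openings. We write $\Exp(b)$ for the set of expansions. An expansion is \emph{full} if it is obtained with $k\ge1$ at each opening. Values and variables keep their addresses. We write $|G|$ for the number of calls and copies in $G$. For an expansion of $\T(t)$ given with its openings, $c(G)$ is the cost of the top body plus, for each copy, the cost of the body that was copied.

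\para{Labelled Expansions} A \emph{labelling} $\ell$ of an expansion $G$ gives a multi type $\ell(o)$ to each occurrence $o$ of a variable as a value. All values and variables of $G$ then receive types:
\[ \ty(o)=\ell(o)\qquad \ty\langle\lambda y_i.w_i\rangle_i=[\ty(y_i)\multimap\ty(w_i)]_i\qquad \ty(x)=[\ty(w)\multimap\ty(z)]_{(z=x\,w)\in G}\uplus\biguplus_{o\text{ occurrence of }x}\ell(o). \]
The recursion is well founded, since it refers only to longer addresses. The judgment $\J(G,\ell)$ consists of the types of the free variables and the type of the returned value.

\begin{proposition}[Derivations are labelled expansions]\label{prop:exp}
If $\Phi$ derives the judgment $J$ for $t$, then $\T(t)$ is defined and has a labelled expansion $(G,\ell)$ such that
\[ J=\J(G,\ell)\qquad\text{and}\qquad\msize\Phi=|G|+2c(G). \]
Conversely, every labelled expansion of $\T(t)$ arises from a derivation for $t$ in this way.
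\end{proposition}

No tightness condition is needed for this identity. It also shows that terms with the same tree are type equivalent.

\para{Reading a Judgment} We see a judgment $(\Gamma,M)$ as a forest, and call \emph{nodes} its occurrences of multi types. The node $M$ has address $\star$, and $\Gamma(x)$ has address $x$. If a node at $\alpha$ contains $M'\multimap N'$, then $M'$ is at $\alpha\lf$ and $N'$ is at $\alpha\rt$. The \emph{binary labelling} of $G$ enumerates its variable values and labels the $i$-th one with $2^i[\X]$.

\begin{lemma}[Reading]\label{l:read}\hfill
\begin{enumerate}
\item The values of $G$ correspond injectively to positive nodes of $\J(G,\ell)$, with the same addresses. A bag with $k$ copies corresponds to a node made of $k$ arrows. If all labels are ground, every positive node comes from a value.
\item Expansions without variable values that have the same judgment are equal.
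\item Let $\ell$ be the binary labelling of $G$, and let $\J(G',\ell')=\J(G,\ell)$. There is an injection from the bags of $G'$ to those of $G$ that preserves the number of copies. If it is onto, then $G'=G$.
\end{enumerate}
\end{lemma}

In Point 3 the injection need not be onto. For instance, every judgment of $\lambda y.xy$ is a judgment of $x$.

\section{Multi Types for $P$-Evaluation}\label{sec:P}

\begin{definition}[Kinds of judgments]
A judgment is \emph{$P$-solvable} if all its nodes with address in $P$ are non-empty. It is \emph{$P$-inert} if, in addition, all its other positive nodes are ground. It is \emph{$P$-precise} if it is $P$-inert and its nodes with address in $P$ are singletons.
\end{definition}

For $P=\Hd$, these are the three classes of \cite{AG}: a solvable type; an inert context with an inertly solvable type; an inert context with a precisely solvable type. The $\emptyset$-precise judgments are the tight ones of \cite{AG}. When $P$ contains all positive addresses, the $P$-solvable judgments are the shrinking ones of \cite{AGL}.

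\begin{theorem}[Correctness]\label{thm:correct}
Let $\Phi$ derive a $P$-solvable judgment for $t$. Then $t$ is $P$-normalizing and $2m_P(t)+|\sk_P(t)|\le\msize\Phi$. Equality holds if the judgment is $P$-precise.
\end{theorem}

\begin{theorem}[Completeness]\label{thm:complete}
Every $P$-normalizing term has a $P$-precise judgment.
\end{theorem}

By Proposition~\ref{prop:head}, the case $P=\Hd$ is the main theorem of \cite{AG}.

\section{Multi Types Determine Skeletons}\label{sec:skel}

Precise judgments measure the skeleton, but they do not identify it. The terms $\lambda y.(y\es z{xx})$ and $(\lambda y.y)\es z{xx}$ have the same $\Hd$-precise judgments. Typing the abstraction twice separates them, because the call is then duplicated only in the first term. Inert judgments allow such repetitions, and they always suffice.

\begin{theorem}[Determination]\label{thm:skeleton}
Let $t$ be $P$-normalizing and let $u$ be any term. Then $t$ and $u$ have the same $P$-inert judgments if and only if $u$ is $P$-normalizing and $\sk_P(u)=\sk_P(t)$.
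\end{theorem}

\begin{corollary}\label{cor:skel}\hfill
\begin{enumerate}
\item Two solvable terms have the same $\Hd$-inert judgments if and only if they have the same $\Hd$-skeleton.
\item If $\T(t)$ is finite and contains no $\bot$, then $t\simeq u$ if and only if $\T(t)=\T(u)$.
\end{enumerate}
\end{corollary}

\para{Overview of the Proof} We build one expansion from which the skeleton can be recovered. Two obstacles arise. The other skeleton might produce the same judgment with a variable in place of a bag, or with its bags nested in a different order. An extremal choice of the expansion excludes both. The openings are then undone one at a time.

The \emph{weight} $\|N\|$ of a finite net counts its calls, bags, copies, boxes and occurrences of variables, including those inside boxes. The \emph{height} of $\bot$ is $0$. The height of a finite box is $1$ plus the maximal height of a box among the values of its body, and is $1$ if there is none.

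Fix finite trees $a,b$ and an integer $K>\|a\|,\|b\|$. An expansion of $a$ or $b$ is \emph{graded} if it is obtained by opening, at step $j=1,2,\dots$, an available box of maximal height with $K^j$ copies. This process terminates, because opening a box creates only lower ones. Each box has weight at most $K-1$, so by induction
\begin{equation}\label{eq:weight}
\text{the net to which step $j$ is applied has weight less than }K^j .
\end{equation}

\begin{lemma}[Common graded expansion]\label{l:graded}
Suppose that, for every full expansion $G$ of $a$ or of $b$, the judgment of $G$ under a binary labelling is also the judgment of a labelled full expansion of the other tree. Then $a$ and $b$ have a common graded expansion.
\end{lemma}

\begin{lemma}[Cancellation]\label{l:cancel}
Let $N,N'$ be nets of weight less than $k$. If opening a box of $N$ and opening a box of $N'$, each with $k$ copies, give the same net, then $N=N'$.
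\end{lemma}

\section{Multi Types Do Not Determine Trees}\label{sec:limit}

Corollary~\ref{cor:skel}.2 has two hypotheses, finiteness and absence of $\bot$. Neither can be dropped.

\para{Infinite Trees} Let
\[ D=\lambda d.\lambda e.\lambda y.\,y\es{z_1}{f(dde)}\es{z_2}{f(ede)}\qquad E=\lambda d.\lambda e.\lambda y.\,f\es{z_1}{f(dde)}\es{z_2}{f(ede)} . \]

\begin{proposition}[Infinite counterexample]\label{prop:infinite}
The solvable terms
\[ x\es{z_1}{f(DDE)}\es{z_2}{f(DDE)}\es{z_3}{f(EDE)}\quad\text{and}\quad x\es{z_1}{f(DDE)}\es{z_2}{f(EDE)}\es{z_3}{f(EDE)} \]
are type equivalent. Their trees are different and contain no $\bot$.
\end{proposition}

These trees already differ in the values returned by the top-level arguments of $f$. So, for arbitrary solvable terms, types do not even determine the first layer below the $\Hd$-skeleton.

\para{Finite Trees} Call a finite tree \emph{pure} if it has no variable values and all its bodies return $\bot$. We identify a pure body with its set of calls. We write $+$ for the union of such sets after renaming bound variables apart, and $nb$ for the sum of $n$ bodies equal to $b$. By Proposition~\ref{prop:exp} and Lemma~\ref{l:read}.2, inclusion of judgments between pure trees is inclusion of their sets of expansions.

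The first step uses $\bot$ to bound the number of non-empty bags. Such bounds can test linear inequalities.

\begin{proposition}[Inclusion]\label{prop:incl}
From a Diophantine equation one can compute pure trees $p,q$, with $y$ as their only free variable, such that $\Exp(p)\subseteq\Exp(q)$ if and only if the equation has no solution in $\mathbb N$.
\end{proposition}

The second step turns inclusions into equalities. It rests on the fact that two $4$-cycles and four $2$-cycles can leave the same trace in a judgment. With indices modulo $4$, put
\[ \kA_j=\{w_j,w_{j+1}\}\qquad\kB_1=\kB_2=\{w_1,w_2\}\qquad\kB_3=\kB_4=\{w_3,w_4\}. \]
Given a \emph{kind} $\kappa\in\{\kA,\kB\}$, a \emph{sort} $\pi\in\{p,q\}$ and a pure body $R$, define the \emph{unit} $\kappa^\pi[R]$ and the \emph{empty unit} $\kZ$ by
\begin{align*}
\kappa^\pi[R]&=\bigl\{\,w_j=x\,\bot,\ \ \_=f\,\bigl(\lambda y.(\pi+\{\_=w\,\bot\mid w\in\kappa_j\}+R)\bigr)\ \bigm|\ 1\le j\le4\,\bigr\},\\
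\kZ&=\{\,w_j=x\,\bot,\ \ \_=f\,\bot\mid 1\le j\le4\,\}.
\end{align*}
Then set $a=R^a_4$ and $b=R^b_4$, where
\begin{align*}
R^a_0&=4\kA^p[8\kZ]+2\kB^p[8\kZ]+\kA^q[8\kZ]+\kB^q[8\kZ],\\
R^b_0&=2\kA^p[8\kZ]+4\kB^p[8\kZ]+\kA^q[8\kZ]+\kB^q[8\kZ],\\
R^c_{i+1}&=4\kA^q[R^c_i]+4\kB^q[R^c_i]\qquad(c\in\{a,b\}).
\end{align*}

\begin{proposition}[From inclusion to equivalence]\label{prop:gadget}
Let $p,q$ be pure trees with no free variable other than $y$. Then $\Exp(a)=\Exp(b)$ if and only if $\Exp(p)\subseteq\Exp(q)$.
\end{proposition}

Taking $p=q=\emptyset$ gives type equivalent finite trees that are different. Indeed, in a body at depth four, join two variables $w$ when they occur in a common box. This graph has five $4$-cycles in $a$ and three in $b$.

\begin{theorem}[Undecidability]\label{thm:undec}
Type equivalence of finite trees is $\Pi^0_1$-complete, and so is inclusion of their sets of judgments. This remains true for finite trees that are solvable as terms.
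\end{theorem}

Thus no recursively enumerable proof system derives exactly the type equivalences between finite trees. Judgments of pure trees contain no ground type. So the result for finite trees holds with any finite or countable set of ground types, including the empty one.

\appendices

\section{Proofs of Section~\ref{sec:trees} (Trees, Addresses, and $P$-Evaluation)}

\begin{proof}[Proof of Lemma~\ref{l:flat}]
Every term has exactly one of the forms $L\plug x$, $L\plug{\lambda x.s}$, $L\plug{ss'}$. We show by induction on a normal term that its flattening returns, respectively, a variable, an abstraction, or a variable bound by one of its calls. The case of values is immediate.

If $nn'$ is normal, then $n$ is not of the second form. So $v$ is a variable, and the flattening returns the call-bound variable $z$. If $n\es x{n'}$ is normal, then $n'$ is of the third form. So $v'$ is bound by a call of $C'$, and renaming $x$ to $v'$ preserves the claim for $n$.
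\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:head}]
Arguments of calls never have a head address. So $\Hd$-evaluation enters an abstraction only when the current open normal form is $L\plug{\lambda x.s}$. Since $L\plug{\lambda x.\plug\cdot}$ is a solving context, $\Hd$-evaluation is a $\tos$-evaluation. If it does not terminate, it performs infinitely many steps, because a fixed term has finitely many nested abstractions.

If it terminates, its result is $\tos$-normal. Indeed, a solving context reaches an abstraction only by descending to the left of applications and explicit substitutions. In a $\too$-normal term, such a path to an abstraction crosses no application, since the last one crossed would be a multiplicative redex.

The claims on termination and on steps now follow from Proposition~\ref{prop:known}.1--2. The calls and boxes of the skeleton are exactly the applications and head abstractions counted by $|u|_{\mathsf s}$.
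\end{proof}

\section{Proofs of Section~\ref{sec:exp} (Multi Types and Expansions)}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Let $n$ be $\too$-normal, with $\flt(n)=(\{z_i=x_i\,v_i\}_{i\in I};v)$. A \emph{flat typing} of $n$ consists of derivations of $\Gamma_i\vdash v_i:M_i$ and $\Gamma_0\vdash v:M$, and of multi types $N_i$, such that
\[ \Delta=\Gamma_0\uplus\biguplus_{i\in I}\bigl(\Gamma_i\uplus x_i:[M_i\multimap N_i]\bigr)\qquad\text{satisfies}\qquad\Delta(z_i)=N_i\ \text{ for all }i\in I. \]
Its judgment is $M$ together with $\Delta$ deprived of the $z_i$. Its size is $|I|$ plus the multiplicative sizes of the derivations.

\emph{Claim: derivations and flat typings of $n$ realize the same pairs of a judgment and a size.} We argue by induction on $n$. A variable $x$ has exactly one derivation of each multi type $N$; it has context $x:N$ and size $0$.
\begin{itemize}
\item \emph{Value.} The two notions coincide.
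\item \emph{Application $nn'$.} Here $\flt(n)$ returns a variable $x$. Giving it the type $[M\multimap N]$ contributes $x:[M\multimap N]$ to $\Delta$. In $\flt(nn')$ the same contribution comes from the new call $z=x\,v'$, where $v'$ has type $M$. As $z$ occurs only as the returned value, the condition on $z$ says that the returned type is $N$. So flat typings of $nn'$ are pairs of flat typings of $n$ and $n'$ that fit rule $@$, and the new call accounts for that rule in the size.
\item \emph{Explicit substitution $n\es x{n'}$.} Here $\flt(n')$ returns a call-bound variable $z$. Giving it the type $N$ contributes $z:N$. In $\flt(n\es x{n'})$ this contribution is replaced by those of the former occurrences of $x$, which add up to the type of $x$ in the context of $n$. So flat typings of $n\es x{n'}$ are pairs of flat typings of $n$ and $n'$ in which these two types agree. This is rule $\mathsf{es}$, which does not count in the size.
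\end{itemize}

We now prove the first statement by induction on $\msize\Phi$. By Proposition~\ref{prop:known}.3--4, $t$ reaches a $\too$-normal form $n$ with some number $m$ of multiplicative steps, and $n$ has a derivation of $J$ of size $\msize\Phi-2m$. Take the corresponding flat typing.

The derivation of a variable value amounts to a label. The derivation of a value $\lambda y.s$ is a rule $\mathsf{many}$ over $k\ge0$ rules $\lambda$, whose premises are derivations for $s$ smaller than $\Phi$. If $k=0$, we use the empty bag. If $k>0$, the induction hypothesis shows that $\T(s)$ is defined and gives $k$ labelled expansions of it. We open the box $\lambda y.\T(s)$ with $k$ copies, and continue in each copy as in the corresponding expansion.

This yields $(G,\ell)$. The equation for the type of a bag is rules $\lambda$ and $\mathsf{many}$, and the equation for the type of a variable is the definition of $\Delta$. Hence $\J(G,\ell)=J$. Each top-level call contributes $1$ to $\msize\Phi-2m$, and each copy contributes $1$ plus the size of its premise. Hence $\msize\Phi=|G|+2c(G)$.

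For the converse, openings of distinct available boxes commute. So an expansion is given by choosing, for each top-level box, a finite family of expansions of its body. By induction on the number of copies, these come from derivations. They assemble into a flat typing of $n$, with $N_i=\ty(z_i)$. The Claim and Proposition~\ref{prop:known}.4 then give a derivation for $t$ with the required judgment and size.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:read}]
An expansion $G$ is a forest, whose roots are the returned value and the free variables. A copy hangs from its bag, and a call hangs from its head variable. The bound variable and the value of a copy or call hang from that copy or call. There are no cycles, since addresses get shorter towards the roots. The only further data in $G$ are the \emph{pointers}, which say which variable each variable value is an occurrence of.

By the definition of $\ty$, the judgment $\J(G,\ell)$ is this forest, with copies and calls read as arrows. In addition, the elements of each label $\ell(o)$ are grafted under $o$ and under the variable to which $o$ points. Ground labels add only leaves $\X$, and no nodes. This proves Points 1 and 2.

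For Point 3, identify the two judgments by an isomorphism of forests. A bag of $G'$ is a positive node containing no $\X$. By Point 1 it is a value of $G$. It is not a variable value of $G$, because binary labels contain $\X$. So it is a bag of $G$ with the same number of copies.

Suppose that every bag of $G$ is obtained in this way. The variable values of $G'$ are positive nodes that are not bags of $G'$, so they are variable values of $G$. Hence $\ell'$ is ground, and by Point 1 all positive nodes are values of $G'$. Erasing the leaves $\X$ shows that $G$ and $G'$ have the same forest, and their labels agree. The number of leaves $\X$ under a variable is the sum of the distinct powers $2^i$ that label the values pointing to it. By uniqueness of binary expansions, the pointers agree too.
\end{proof}

\section{Proofs of Section~\ref{sec:P} (Multi Types for $P$-Evaluation)}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
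Take $(G,\ell)$ from Proposition~\ref{prop:exp}. By Lemma~\ref{l:read}.1, every bag of $G$ with address in $P$ is non-empty. By induction on depth, every body of the pruning of $\T(t)$ is therefore used at least once in building $G$, and has no $\bot$ at an address in $P$. Since $G$ is built by finitely many openings, the pruning is finite. So $t$ is $P$-normalizing. Every call, box and cost of the skeleton is counted at least once in $|G|$ and $c(G)$, which gives the inequality.

If the judgment is $P$-precise, bags with address in $P$ have one copy. The other bags have ground types, so they are empty. Then every call, box and cost of the skeleton is counted exactly once, and nothing else is counted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Open the boxes of $\T(t)$ with one copy if their address is in $P$, and with no copy otherwise. As the skeleton is finite, this gives an expansion. Label all its variable values with $[\X]$. By Proposition~\ref{prop:exp} we obtain a judgment of $t$. It is $P$-precise by Lemma~\ref{l:read}.1, because the skeleton has no $\bot$ at an address in $P$.
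\end{proof}

\section{Proofs of Section~\ref{sec:skel} (Multi Types Determine Skeletons)}

\begin{proof}[Proof of Lemma~\ref{l:graded}]
Once the openings of a full expansion are fixed, each bag has the height of the box or $\bot$ that it comes from. The empty bags are those of height $0$. Let $n_h$ be the number of bags of height $h$, and let $H$ be the maximal height in $a$ and $b$.

Among the graded expansions of $a$ and of $b$, choose $G$ with $(n_H,\dots,n_1,n_0)$ lexicographically minimal. By symmetry, assume that it is an expansion of $a$. The hypothesis and Lemma~\ref{l:read}.3 give a full expansion $G'$ of $b$ whose bags we may regard as some of the bags of $G$, with the same numbers of copies. Write $\mathrm{ht}(\beta)$ for the height of a bag in $G$, and $\mathrm{ht}'(\beta)$ for its height in $G'$.

\emph{Step 1: $\mathrm{ht}'(\beta)\le\mathrm{ht}(\beta)$ for every bag $\beta$ of $G'$.} We use induction on $h=\mathrm{ht}(\beta)$. If $h=0$, the bag is empty and $\mathrm{ht}'(\beta)=0$. Otherwise $\beta$ is opened in $G$ at some step $j$, with $K^j$ copies.

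Suppose that $\mathrm{ht}'(\beta)>h$. In $G'$, each copy of $\beta$ brings a bag $\gamma$ with $\mathrm{ht}'(\gamma)=\mathrm{ht}'(\beta)-1\ge h$. By the induction hypothesis, $\mathrm{ht}(\gamma)\ge h$. So $G$ has at least $K^j$ bags of height at least $h$. But from step $j$ on, only boxes of height at most $h$ are opened, and they create only lower values. So all those bags are already present, as bags or boxes, before step $j$. This contradicts \eqref{eq:weight}.

\emph{Step 2: for each $h$, the bags of height $h$ are the same in $G$ and $G'$.} We use downward induction on $h$. Assume the claim for all heights above $h$. The bags of $G'$ of height above $h$ then have $K^1,\dots,K^r$ copies for some $r\ge0$, and their heights do not increase along this order.

Perform the corresponding openings in $b$, in this order. Each box is available when its turn comes, because the boxes enclosing it are higher. It has maximal height among the available boxes, because each of these becomes a bag of $G'$, and the higher ones come earlier in the order. So we have the beginning of a graded expansion of $b$. Complete it to a graded expansion $G''$.

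After these $r$ openings, no more values of height $h$ or above are created. Hence $n_i(G'')=n_i(G')=n_i(G)$ for $i>h$, and $n_h(G'')=n_h(G')$. By minimality, $n_h(G')\ge n_h(G)$. On the other hand, a bag with $\mathrm{ht}'(\beta)=h$ has $\mathrm{ht}(\beta)\ge h$ by Step 1, and $\mathrm{ht}(\beta)>h$ is excluded by the induction hypothesis. So the bags of height $h$ in $G'$ are among those of height $h$ in $G$, and the two sets coincide.

Thus every bag of $G$ is a bag of $G'$, and $G'=G$ by Lemma~\ref{l:read}.3. For $h=0$, the $r$ openings above are all the openings of $G'$. So $G'$ is a graded expansion of $b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cancel}]
Let $B$ and $B'$ be the opened boxes, and rename variables so that both openings give literally the same net $Q$. The new bag $\beta$ is the only bag of $Q$ with $k$ copies.

Consider the variables of $Q$ bound by calls or copies outside boxes. Call such a variable \emph{heavy} if it has at least $k$ non-binding occurrences, counting those inside boxes. A bound variable of $N$ that is free in $B$ is heavy, as it occurs in each of the $k$ versions of $B$. Any other bound variable of $N$ has fewer than $k$ occurrences, and so has any variable created by the opening. So the heavy variables are exactly the bound variables of $N$ that are free in $B$. The same holds for $N'$ and $B'$. From now on, treat heavy and free variables as constants.

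Split $Q$ into \emph{items}: the $k$ copies of $\beta$, and the calls and returned value of $Q$, with $\beta$ replaced by a marker. Link two items when they share a non-heavy bound variable. A \emph{piece} is a connected component of items, up to renaming of non-heavy bound variables. Let $\mu(Q)$ be the multiset of pieces. It is defined from $Q$ and $k$ alone.

Let $N^\circ$ be $N$ with $B$ replaced by the marker, and let $\mu(N^\circ)$ be its multiset of pieces. For $B=\lambda y.(C;v)$, let $\mu(B)$ be the multiset of pieces of the items $C\cup\{\lambda y.v\}$. Items from different versions of $B$ share only constants, and so do an item from a version of $B$ and an item from $N^\circ$. Therefore
\[ \mu(N^\circ)+k\,\mu(B)=\mu(Q)=\mu(N'^\circ)+k\,\mu(B'). \]
Both $N^\circ$ and $N'^\circ$ have fewer than $k$ items. Euclidean division of each multiplicity by $k$ gives $\mu(N^\circ)=\mu(N'^\circ)$ and $\mu(B)=\mu(B')$. A set of items is recovered from its pieces by taking their union, with non-heavy bound variables renamed apart. So $N^\circ=N'^\circ$ and $B=B'$, by renamings that fix the constants. Hence $N=N'$.
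\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skeleton}]
Let $s$ be a $P$-normalizing term. If $G$ is an expansion of $\T(s)$ and $\J(G,\ell)$ is $P$-inert, then by Lemma~\ref{l:read}.1 the non-empty bags of $G$ are exactly those with address in $P$. So $G$ is a full expansion of $\sk_P(s)$. Conversely, a full expansion of $\sk_P(s)$ is an expansion of $\T(s)$, and its judgment under a binary labelling is $P$-inert.

By Proposition~\ref{prop:exp}, the $P$-inert judgments of $s$ are thus the $P$-inert judgments of the labelled full expansions of $\sk_P(s)$. They depend only on the skeleton, which proves one implication.

Now suppose that $t$ and $u$ have the same $P$-inert judgments. By Theorems~\ref{thm:complete} and~\ref{thm:correct}, $u$ is $P$-normalizing. By the previous paragraphs, $a=\sk_P(t)$ and $b=\sk_P(u)$ satisfy the hypothesis of Lemma~\ref{l:graded}. So there are sequences of nets $a=a_0,\dots,a_n$ and $b=b_0,\dots,b_n$ with $a_n=b_n$, in which step $j$ opens a box with $K^j$ copies. They have the same length, which is the number of non-empty bags of $a_n$. By \eqref{eq:weight} and Lemma~\ref{l:cancel}, $a_j=b_j$ implies $a_{j-1}=b_{j-1}$. Hence $a=b$.
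\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:skel}]
For Point 1, take $P=\Hd$ and use Proposition~\ref{prop:head}. For Point 2, let $P$ contain all positive addresses, so that skeletons are whole trees. The converse implication is Proposition~\ref{prop:exp}.
\end{proof}

\section{Proofs of Section~\ref{sec:limit} (Multi Types Do Not Determine Trees)}

\begin{proof}[Proof of Proposition~\ref{prop:infinite}]
The terms $DDE$ and $EDE$ evaluate to abstractions, whose boxes are
\[ I_1=\lambda y.(\{\_=f\,I_1,\ \_=f\,I_2\};y)\qquad I_2=\lambda y.(\{\_=f\,I_1,\ \_=f\,I_2\};f). \]
Both trees return $x$ and have three calls to $f$, with arguments $I_1,I_1,I_2$ and $I_1,I_2,I_2$ respectively. So they are different, contain no $\bot$, and are trees of $\Hd$-normalizing terms.

An expansion of either tree consists of calls $\_=f\,\beta$, where the copies in $\beta$ are all $\lambda y.y$ or all $\lambda y.f$. If there are $m$ copies in total, there are $3+2m$ calls. So the expansion is determined by the multiset of its non-empty bags.

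Every finite multiset of such bags arises from both trees. Obtain the first bag by opening a top-level box, obtain each further bag inside one copy of the previous bag, and open all other boxes with no copy. This is possible because every body has both $I_1$ and $I_2$ among its values. The two trees thus have the same expansions, and Proposition~\ref{prop:exp} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:incl}]
By introducing new unknowns, we turn the equation into a non-empty system over $\mathbb N$ made of affine equations with integer coefficients and \emph{product equations} $x_k=(x_i+1)x_j$. An ordinary product $x_ix_j$ is then expressed as $x_k-x_j$.

\emph{Entries.} Give distinct positive integers, called \emph{colours}, to the unknowns $i$, to the product equations $e$, and to one more symbol $\tau$. Fix a variable $z$. The \emph{entry} $c(v)$ of colour $c$ is the chain of $c$ calls
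\[ z_1=z\,\bot,\quad z_2=z_1\,\bot,\quad\dots,\quad z_c=z_{c-1}\,v , \]
where $z_c$ is unused; for $c=1$ it is $z_1=z\,v$. We consider bodies made of entries whose arguments are $\bot$ or boxes $\lambda\_.b$, with $b$ again made of entries. An expansion of such a body is just a multiset of pairs $(c,n)$, one for each entry, giving its colour and the number of copies in its last bag.

\emph{Tests.} We use a box $V_i$ for each unknown, and boxes $U_e,W_e$ for each product equation. A \emph{test} is an affine form $\theta(d)=\theta_0+\sum_B\theta_B\,d_B$ with integer coefficients, where $B$ ranges over these boxes. Let $F$ consist of the following forms:
\begin{itemize}
\item for each affine equation, the form in the $d_{V_i}$ that it requires to vanish;
\item for each product equation $e$, say $x_k=(x_i+1)x_j$, the forms $d_{U_e}-d_{V_j}$ and $d_{U_e}+d_{W_e}-d_{V_k}$.
\end{itemize}
Let $\Theta=\{\varphi-1,\,-\varphi-1\mid\varphi\in F\}$. For an integer vector $d$, some test of $\Theta$ is non-negative at $d$ exactly when some form of $F$ is non-zero at $d$.

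Let $r$ bound the absolute values of all coefficients in $\Theta$, constant terms included. For $|n|\le r$, let $\tok(n)$ consist of $r+n$ entries $\tau(\lambda\_.\emptyset)$ and $r-n$ entries $\tau(\bot)$. For $\theta\in\Theta\cup\{0\}$ define
\begin{gather*}
U_e=\lambda\_.\tok(\theta_{U_e})\qquad W_e=\lambda\_.\tok(\theta_{W_e})\qquad V_i=\lambda\_.\Bigl(\tok(\theta_{V_i})+\sum_{e\text{ with factor }(x_i+1)}e(W_e)\Bigr)\\
b_\theta(z)=\tok(\theta_0)+\sum_i i(V_i)+\sum_e e(U_e).
\end{gather*}
In the sum defining $V_i$, $e$ ranges over the product equations of the form $x_k=(x_i+1)x_j$ for that $i$.

\emph{The expansions of $b_\theta$.} A \emph{valuation} consists of a number $x_i$ for each unknown and, for each product equation $e$ with factor $(x_i+1)$, a multiset $D_e$ of $x_i+1$ natural numbers. A \emph{selection} picks one element in each $D_e$. It defines a vector $d$: $d_{V_i}=x_i$, $d_{U_e}$ is the selected element, and $d_{W_e}$ is the sum of the other elements of $D_e$. The number $\sigma=1+\sum_Bd_B$ does not depend on the selection.

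In an expansion of $b_\theta$ where each box $B$ has $d_B$ copies in total, there are $2r\sigma$ entries of colour $\tau$. Exactly $r\sigma+\theta(d)$ of them come from boxes, and the others come from $\bot$. So the expansions of $b_\theta$ are exactly the multisets consisting, for some valuation, of
\begin{itemize}
\item the pairs $(i,x_i)$, and the pairs $(e,n)$ for $n\in D_e$;
\item $2r\sigma$ pairs $(\tau,n)$, of which at most $r\sigma+\theta(d)$ have $n\neq0$, for some selection $d$.
\end{itemize}
The valuation can be read off the multiset. For $b_0$ the bound is $r\sigma$, and it is attained for every valuation. Hence $\Exp(b_0)\subseteq\bigcup_{\theta\in\Theta}\Exp(b_\theta)$ if and only if every valuation has a selection $d$ and a test $\theta\in\Theta$ with $\theta(d)\ge0$.

A valuation violates this condition exactly when all forms of $F$ vanish under all selections. This says that the $x_i$ satisfy the affine equations and that, for each product equation, all $x_i+1$ elements of $D_e$ equal $x_j$ and add up to $x_k$. Such a valuation exists if and only if the system has a solution.

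\emph{Removing the union.} Write $\Theta=\{\theta^1,\dots,\theta^m\}$. Let $b_\bot$ be $b_0$ with its top-level boxes replaced by $\bot$. Its only expansion is an expansion of every $b_\theta$. Both $p$ and $q$ contain the calls $s_h=y\,\bot$ for $1\le h\le m$. In addition,
\[ p\text{ contains }b_0(s_1),b_\bot(s_2),\dots,b_\bot(s_m),\qquad q\text{ contains }b_{\theta^1}(s_1),\dots,b_{\theta^m}(s_m). \]
An expansion of $p$ or $q$ is an unordered family of $m$ multisets of pairs, one for each $s_h$. The family formed by $G\in\Exp(b_0)$ and $m-1$ expansions of $b_\bot$ belongs to $\Exp(q)$ if and only if $G\in\Exp(b_{\theta^h})$ for some $h$. So $\Exp(p)\subseteq\Exp(q)$ if and only if the system has no solution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gadget}]
\emph{Contributions.} In an expansion of $a$ or $b$, each call with head $f$ carries a bag. Each copy in it is described by the calls hanging from its variable $y$. These form an expansion of $p$ or $q$, which we call its \emph{payload}. Each call $w=x\,\bot$ is described by a \emph{count}, the number of calls with head $w$. The expansion is determined by the multiset of these bags and the multiset of counts.

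An instance of a unit contributes four bags, of sizes $(k_1,k_2,k_3,k_4)$, and four counts:
\[ \text{kind }\kA:\ \ k_1+k_2,\ k_2+k_3,\ k_3+k_4,\ k_4+k_1\qquad\text{kind }\kB:\ \ k_1+k_2,\ k_1+k_2,\ k_3+k_4,\ k_3+k_4 . \]
Its \emph{degree} is $k_1+k_2+k_3+k_4$, and it is \emph{active} if its degree is positive. The top body and every box passed to $f$ contain exactly eight units, counting $\kZ$. So there are $32(1+m)$ bags and as many counts, where $m$ is the sum of the sizes of the bags. The expansion is therefore determined by its non-empty bags and its non-zero counts.

\emph{Placements.} The units of $R^a_i$ or $R^b_i$ have \emph{level} $i$. A \emph{placement for $a$} is a finite collection of active units. Each has a level in $\{0,\dots,4\}$, a kind, a sort, and four bags whose payloads are expansions of its sort. Put $N_4=1$, and let $N_{i-1}$ be the total degree of level $i$. Thus $N_i$ is the number of instances of $R^a_i$. We require that:
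\begin{itemize}
\item each level $i\ge1$ has only units of sort $q$, and at most $4N_i$ of each kind;
\item level $0$ has at most $4N_0$ units $\kA^p$, $2N_0$ units $\kB^p$, $N_0$ units $\kA^q$, and $N_0$ units $\kB^q$.
\end{itemize}
For $b$, the bounds $4N_0$ and $2N_0$ are swapped. The active units of an expansion form a placement. Conversely, a placement gives an expansion: fill the levels from $4$ down to $0$, leaving the unused units inactive.

\emph{Exchange.} Take two units of kind $\kA$ with the same sizes $(k_1,k_2,k_3,k_4)$. Their eight bags can be regrouped into two units of kind $\kB$, with sizes $(k_1,k_2,k_3,k_4)$ and $(k_2,k_3,k_4,k_1)$. Likewise, two units of kind $\kB$ with the same sizes can be regrouped into two units of kind $\kA$, with sizes $(k_1,k_2,k_1,k_2)$ and $(k_3,k_4,k_3,k_4)$; an inactive one is discarded. By the formulas above, both operations preserve the non-zero counts, and so they preserve the expansion.

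\emph{Suppose that $\Exp(p)\subseteq\Exp(q)$.} Let $G\in\Exp(a)$. Among the placements for $a$ that give $G$, choose one with $(N_3,N_2,N_1,N_0)$ lexicographically maximal. It exists because each $N_i$ is bounded by the number of copies in $G$. If it has no unit $\kA^p$, it is also a placement for $b$. Otherwise, let $u$ be a unit $\kA^p$ of maximal degree $\delta\ge1$.

We claim that each level $i\ge1$ has exactly $4N_i$ units of kind $\kA$, all of degree at least $\delta$. Suppose not. Then level $i$ has a vacant place of kind $\kA$, or a unit $u'$ of kind $\kA$ and degree less than $\delta$. Move $u$ to that place and give it sort $q$, which is allowed because $\Exp(p)\subseteq\Exp(q)$. This strictly increases $N_{i-1}$, so level $i-1$ gains at least one place for a unit $\kA^q$. Move $u'$ there, if it exists. No $N_j$ decreases, and those with $j\ge i$ are unchanged. We get a placement for $a$ that gives $G$ and is lexicographically larger, a contradiction.

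Hence $N_{i-1}\ge4\delta N_i$ for $i=1,\dots,4$, and
\[ N_0\ge(4\delta)^4\ge(\delta+1)^4 . \]
The units $\kA^p$ have at most $(\delta+1)^4$ different size vectors. So, while more than $2N_0$ of them remain, two have the same sizes and can be exchanged for two units $\kB^p$. After at most $N_0$ exchanges, there are at most $2N_0$ units $\kA^p$ and at most $4N_0$ units $\kB^p$. This is a placement for $b$ that gives $G$. So $\Exp(a)\subseteq\Exp(b)$. The same argument, with the two kinds swapped, gives the reverse inclusion.

\emph{Suppose that $\Exp(p)\not\subseteq\Exp(q)$.} Pick $G_p\in\Exp(p)\setminus\Exp(q)$ and any $G_q\in\Exp(q)$. Build a placement for $a$ as follows. Each level $1,\dots,4$ has one unit of kind $\kA$, with sizes $(1,0,0,0)$ and payload $G_q$; so $N_0=1$. Level $0$ has four units $\kA^p$, whose sixteen \emph{large} bags have sizes $2^1,\dots,2^{16}$ and contain only the payload $G_p$. In the resulting expansion $G$, the counts greater than $1$ are sums of distinct pairs of these powers. So they are pairwise distinct.

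Assume that a placement for $b$ gives $G$. The large bags must lie in units of sort $p$, at level $0$. So $N_0>0$, and each of the levels $1,\dots,4$ has an active unit. Only the four bags of size $1$ can be used there. So each of these levels uses exactly one of them, and $N_0=1$. There are then at most two units $\kA^p$, holding at most eight bags. Some large bag therefore lies in a unit of kind $\kB$, which contributes the same count greater than $1$ twice. This is impossible, so $G\notin\Exp(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
It is decidable whether a finite tree has a given judgment $J$. Indeed, if $J=\J(G,\ell)$, then $|G|$ is at most the number of arrows in $J$ and every label is a node of $J$, which leaves a finite search. So inclusion and equality of the sets of judgments are $\Pi^0_1$.

By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Davis}, the set of Diophantine equations with no solution in $\mathbb N$ is $\Pi^0_1$-complete. Proposition~\ref{prop:incl} reduces it to inclusion, and Proposition~\ref{prop:gadget} reduces it further to equivalence.

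Finally, replace the $\bot$ returned at the top of both trees by the same fresh variable $z$. The new trees are $\Hd$-normalizing, hence solvable. Their judgments are the pairs $((\Gamma,z:M),M)$, where $M$ is arbitrary and $(\Gamma,[\,])$ is a judgment of the old tree. So inclusion and equivalence are unaffected.
\end{proof}

\end{document}
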